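\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\lf}{{\mathfrak l}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\wh}{\widehat}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mld}{\operatorname{mld}}
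\newcommand{\Gr}{\operatorname{Gr}}

\title{Positivity for symplectic quotients by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a symplectic representation of a complex reductive group $G$.
Assume that the zero fiber of the moment map has the expected dimension and
rational singularities. We prove that the monopole degree of Gaiotto and
Witten is then positive on every non-zero cocharacter of $G$. The proof uses
quantization in positive characteristic, and needs neither a classification
nor an invariant polarization of $V$.

For $V=U\oplus U^*$ we also bound the monopole degree from below by a minimal
log discrepancy. It follows that the gauge theory is good, and that its
Coulomb branch is a conical symplectic singularity.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Main results.}

\subsection{Introduction.}
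Ginzburg and Kaledin \cite{GK} studied the resolutions of $V/G$, for a finite
group $G\subset Sp(V)$, by means of Poisson deformations. They pass from
formal deformations to algebraic families with the help of a positive
grading. Namikawa \cite{Nam} extended their theory to all symplectic
singularities which carry such a grading.

Now let $G$ be a connected reductive group over $\C$, acting linearly on a
symplectic vector space $V$. Write $\mu:V\to\g^*$ for the quadratic moment
map and $N=\mu^{-1}(0)$ for its scheme-theoretic zero fiber. The variety
$V/G$ is replaced by the {\em Higgs branch} $N/\!/G$. If $V=U\oplus U^*$ for
a $G$-module $U$, there is a second Poisson variety, the {\em Coulomb branch}
of Braverman, Finkelberg and Nakajima \cite{BFN}. The grading on the Higgs
branch is always positive. The grading on the Coulomb branch need not be, and
it is governed by the following function.

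A cocharacter $\nu:\C^*\to G$ splits every $G$-module $E$ into weight spaces
$E_j$, $j\in\Z$. Put $\|E\|_\nu=\sum_j|j|\dim E_j$, and define the {\em
monopole degree}
\begin{equation}\label{delta}
\Delta(\nu)=\tfrac14\|V\|_\nu-\tfrac12\|\g\|_\nu\ \in\ \tfrac12\Z .
\end{equation}
We call the pair $(G,V)$ {\em positive} if $\Delta(\nu)>0$ for all
$\nu\neq0$, and {\em good} if $\Delta(\nu)\geq1$ for all $\nu\neq0$. These
conditions are due to Gaiotto and Witten \cite{GW}, whose term for positive
is ``good or ugly''.

One would like to read positivity off the geometry of $N$. In \cite{GW} and
\cite{Nak} it is compared, in families of examples, with the existence of
free closed orbits in $N$ and with the complete intersection property.
Neither of these is sufficient in general.

\medskip
\noindent{\bf Examples.} (a) Let $G=SL_n$, $n\geq2$, act on $U=\End(\C^n)$ by
left multiplication, and let $V=U\oplus U^*$. The orbit of $(1,0)\in N$ is
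closed and free. However, $\Delta=2-n$ on a coroot.

(b) Let $G=SL_2$ and $V=\C^2\otimes\C^m$, where $\C^m$ carries a
non-degenerate quadratic form. Then $N$ consists of the pairs of vectors which
span an isotropic subspace of $\C^m$. It is a complete intersection for
$m\geq3$, while $\Delta=(m-4)/2$ on a coroot. For $m=3$ the scheme $N$ is not
reduced, and for $m=4$ it is reducible. For $m\geq5$ it has rational
singularities, by Kempf's theorem on collapsing \cite{Ke}.

\begin{defn}
The pair $(G,V)$ is {\em rational} if $\dim N=\dim V-\dim G$ and the scheme
$N$ has rational singularities.
\end{defn}

For a rational pair, $N$ is a normal cone, hence irreducible. It is a complete
intersection, so its singularities are canonical. This condition has been
studied for its own sake and in connection with representation growth, see
\cite{AA}, \cite{Bu}, \cite{HSS}. Our main result says that the threshold in
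Example (b) reflects a general fact.

\begin{theorem}[Positivity]\label{main}
Every rational pair $(G,V)$ is positive.
\end{theorem}

When $V$ has an invariant polarization, we can be more precise. Let
$V=U\oplus U^*$, and let $Z\subset N$ be the closed set of points $(u,\xi)$
such that the stabilizer of $u$ in $G$ is infinite. Write $\mld(Z;N)$ for the
minimal log discrepancy of $N$ along $Z$.

\begin{theorem}\label{mld}
Let $V=U\oplus U^*$, and assume that $N$ is normal of dimension
$\dim V-\dim G$. Put $e=\mld(Z;N)$, and let $\nu\neq0$ be a cocharacter.
\begin{enumerate}
\item[(i)] If $\nu$ lies in the coroot lattice, then $\Delta(\nu)\geq e$.
\item[(ii)] If $\langle\chi,\nu\rangle\neq0$ for some character $\chi$ of $G$,
then $2\Delta(\nu)\geq e+1$.
\item[(iii)] If $(G,V)$ is rational, then it is good.
\end{enumerate}
\end{theorem}

Equality is attained in (i) for $G=SL_2$, $U=(\C^2)^{\oplus3}$, and in (ii)
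for $G=\C^*$ acting on $U=\C^2$ by dilations. In both cases $e=1$.

\subsection{Applications.}
Let $T\subset G$ be a maximal torus and $\mathfrak t_\R$ the real span of its
cocharacters. The function $\Delta$ extends to $\mathfrak t_\R$, and it is
linear on the cones of a finite rational fan. So for a positive pair there is
an $\varepsilon>0$ such that
\begin{equation}\label{linear}
\Delta(x)\geq\varepsilon|x|\qquad\text{for all }x\in\mathfrak t_\R .
\end{equation}

\begin{corr}\label{coulomb}
If $(G,U\oplus U^*)$ is rational, then its Coulomb branch is a conical
symplectic singularity. Its Poisson bracket has degree $-2$, and it has no
non-zero functions of degree $1$.
\end{corr}

\begin{proof}
By \cite{BFN}, the coordinate ring has a grading for which the bracket has
degree $-2$ and the Hilbert series is $\sum_\nu t^{2\Delta(\nu)}P_\nu(t)$.
Here $\nu$ runs over the dominant cocharacters, and $P_\nu\in1+t^2\Z[[t^2]]$
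is the Poincar\'e series of the classifying space of the centralizer of $\nu$.
By \eqref{linear} and Theorem~\ref{mld}(iii), the sum is a power series of the
form $1+O(t^2)$. All Coulomb branches have symplectic singularities by
\cite{Be}.
\end{proof}

Thus the deformation theory of \cite{GK} and \cite{Nam} applies to these
Coulomb branches. The next statement needs no polarization.

\begin{corr}
If $(G,V)$ is rational, then the sphere partition function of \cite{KWY},
$$
\int_{\mathfrak t_\R}
\frac{\prod_\alpha|\sinh\pi\alpha(x)|}{\prod_w\big(\cosh\pi w(x)\big)^{1/2}}\,dx ,
$$
converges. Here $\alpha$ runs over the roots of $G$ and $w$ over the weights
of $V$, with multiplicities.
\end{corr}

\begin{proof}
The integrand is $O(\exp(-2\pi\Delta(x)))$. Apply \eqref{linear}.
\end{proof}

\begin{remark}
These results fall short of a geometric characterization of positivity. The
converse of Theorem~\ref{main} is false, as $G=\C^*$ acting on $V=\C^2$ with
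weights $\pm1$ shows. We have not been able to decide whether rational
singularities can be replaced by normality in Theorem~\ref{main}. Nor do we
settle any of the conjectures of \cite{GK}, or the conjecture of \cite{LMM}
that the canonical quantization of a conical symplectic singularity is simple,
which led us to this problem.
\end{remark}

\subsection{Reduction modulo $p$.}
Fix a basis $x_1,\dots,x_r$ of $\g$. For $x\in\g$ put
$\mu_x=\langle\mu,x\rangle\in\C[V]$, and let
$$
f=\mu_{x_1}\cdots\mu_{x_r}.
$$
The group $G$, its action on $V$, and any finite collection of further data
are defined over a finitely generated ring $R\subset\C$. We say that a
statement holds {\em for a general reduction} if it holds over the algebraic
closure $k$ of the residue field at every closed point in some dense open
subset of $\operatorname{Spec}R$. We write $p$ for the characteristic of $k$,
and always assume that it is odd. For a power $q$ of $p$, let
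$\m^{[q]}\subset k[V]$ be the ideal generated by the $q$-th powers of the
linear functions.

We will prove Theorem~\ref{main} by comparing two statements about
$f^{p-1}$. The first follows from standard results on Frobenius splitting.

\begin{prop}\label{fedder}
Let $(G,V)$ be rational, and let $c\in\C[V]$ be a polynomial which does not
vanish identically on $N$. Then $c\,f^{p-1}\notin\m^{[p]}$ for a general
reduction.
\end{prop}

The second is the main point of the paper. Given a cocharacter $\nu$, let
$L\subset G$ be its centralizer and $V_0\subset V$ its fixed subspace. Call
$\nu$ {\em isolated} if $\{0\}$ is the only closed $L$-orbit in $N\cap V_0$.

\begin{prop}\label{key}
Let $(G,V)$ be any pair, and let $\nu$ be an isolated cocharacter with
$\Delta(\nu)\leq0$. Then for every homogeneous $c\in\C[V]^G$ of positive
degree there is an integer $d\geq0$ such that $c^df^{p-1}\in\m^{[p]}$ for a
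general reduction.
\end{prop}

This is a statement about commutative rings, but we prove it by quantization.
As in the work of Bezrukavnikov and Kaledin \cite{BK}, the ring
$k[V]/\m^{[p]}$ deforms to a matrix algebra $\End(S)$. The element $f^{p-1}$
deforms to the operator by which the integral of the restricted enveloping
algebra of $\g$ acts on $S$. This integral is divisible on the right by the
integrals of two opposite parabolic subalgebras. Hence a vector which it does
not kill can be moved far in both directions along $\nu$. The inequality
$\Delta(\nu)\geq0$ is exactly the condition that the weights of $S$ leave
enough room for this.

The last ingredient reduces the theorem to the setting of
Proposition~\ref{key}.

\begin{prop}\label{reduce}
If some rational pair is not positive, then there exist a rational pair
$(G,V)$, an isolated cocharacter $\nu\neq0$ with $\Delta(\nu)\leq0$, and a
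homogeneous $c\in\C[V]^G$ of positive degree which does not vanish identically
on $N$.
\end{prop}

Propositions~\ref{fedder} and \ref{reduce} are proved in
Section~\ref{gen.sec}, Proposition~\ref{key} in Section~\ref{quant.sec}, and
Theorem~\ref{mld} in Section~\ref{cot.sec}.

\subsection{Proof of Theorem~\ref{main}.}
Assume that the theorem fails, and take $G,V,\nu,c$ as in
Proposition~\ref{reduce}. Proposition~\ref{key} gives an integer $d$,
independent of $p$, such that $c^df^{p-1}\in\m^{[p]}$ for a general reduction.
Since $c^d$ does not vanish identically on $N$, this contradicts
Proposition~\ref{fedder}.\qed

\section{Generalities on moment maps.}\label{gen.sec}

\subsection{Frobenius splitting.}
We use two known facts.
\begin{enumerate}
\item[(F1)] Let $N$ be an affine Gorenstein variety with canonical
singularities, let $c\in\C[N]$ be non-zero, and let $\varepsilon>0$ be a
rational number such that the pair $(N,c^\varepsilon)$ is Kawamata log
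terminal. Then the test ideal $\tau(c^\varepsilon)$ is trivial for a general
reduction \cite[Theorem 6.8]{HY}. In particular, for every local ring $O$ of
the reduction there is a power $q>1$ of $p$ such that the $O$-linear map
$O\to O^{1/q}$, $1\mapsto c^{\lceil\varepsilon q\rceil/q}$, splits.
\item[(F2)] (Fedder's criterion \cite{Fe}.) Let $O$ be the local ring at the
origin of the subscheme of $V_k$ defined by a regular sequence with product
$f$. For $h\in k[V]$, the map $O\to O^{1/q}$, $1\mapsto h^{1/q}$, splits if
and only if $hf^{q-1}\notin\m^{[q]}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{fedder}]
Since $N$ is canonical, the pair $(N,c^\varepsilon)$ is Kawamata log terminal
for some rational $\varepsilon>0$. Take a general reduction with
$p>1/\varepsilon$. By (F1) and (F2), there is a power $q>1$ of $p$ such that
$c^{\lceil\varepsilon q\rceil}f^{q-1}\notin\m^{[q]}$. This polynomial is
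divisible by $(cf^{p-1})^{q/p}$. If $cf^{p-1}$ were in $\m^{[p]}$, its
$(q/p)$-th power would be in $\m^{[q]}$, which is impossible.
\end{proof}

\subsection{Existence of invariants.}
The proof of the next lemma is the usual argument showing that the nilpotent
part of the zero fiber of a moment map is isotropic.

\begin{lemma}\label{invariant}
If $(G,V)$ is rational and $\dim G>0$, then some homogeneous invariant of
positive degree does not vanish identically on $N$.
\end{lemma}

\begin{proof}
We have $\dim V\geq\dim G>0$. The scheme $N$ is reduced and defined by
quadrics, so a non-zero linear function does not vanish identically on it.
Apply Proposition~\ref{fedder} to such a function. The top degree of
$k[V]/\m^{[p]}$ is $(p-1)\dim V$, so
$$
1+2(p-1)\dim G\leq(p-1)\dim V.
$$
Therefore $\dim N>\frac12\dim V$.

Suppose that all homogeneous invariants of positive degree vanish on $N$. By
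the Hilbert--Mumford criterion, $N$ is covered by the sets
$G\cdot V^\lambda_+$. Here $\lambda$ is a cocharacter of $T$ and $V^\lambda_+$
is the sum of its positive weight spaces. There are finitely many subspaces
$V^\lambda_+$, and $N$ is irreducible. Hence for some $\lambda$ and some
irreducible component $Y$ of $N\cap V^\lambda_+$, the map $G\times Y\to N$ is
dominant.

By generic smoothness, $T_yN=\g y+T_yY$ for general $y\in Y$. The subspace
$\g y$ is orthogonal to $T_yN$, because
$T_yN\subset\ker d_y\mu=(\g y)^\perp$. The subspace $T_yY\subset V^\lambda_+$
is isotropic. So $T_yN$ is isotropic, contrary to $\dim N>\frac12\dim V$.
\end{proof}

\subsection{Slices.}
Let $v\in N$ have a closed orbit. Its stabilizer $H$ is reductive and acts on
the symplectic vector space $V'=(\g v)^\perp/\g v$. Let $N'\subset V'$ be the
zero fiber of the corresponding moment map.

By the symplectic slice theorem \cite{Lo}, an analytic neighborhood of $Gv$ in
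$V$ is isomorphic, as a Hamiltonian $G$-space, to a neighborhood of the zero
section in $G\times_H(\h^\perp\times V')$. In particular, the germ of $N$ at
$v$ is the product of the germ of $N'$ at $0$ and a smooth germ of dimension
$\dim G/H$. Since $N'$ is a cone, the pair $(H^\circ,V')$ is rational whenever
$(G,V)$ is.

Further, $V\cong V'\oplus\g/\h\oplus(\g/\h)^*$ as an $H$-module. So for every
cocharacter $\nu$ of $H$ we have
\begin{equation}\label{slice}
\tfrac14\|V'\|_\nu-\tfrac12\|\h\|_\nu=\tfrac14\|V\|_\nu-\tfrac12\|\g\|_\nu .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Among the rational pairs which are not positive, choose $(G,V)$ with $\dim V$
minimal. Let $\nu\neq0$ satisfy $\Delta(\nu)\leq0$. Splitting off $V^G$ changes
neither $\Delta$ nor rationality, so $V^G=0$.

Suppose that some non-zero $v\in N\cap V_0$ has a closed $L$-orbit. By Luna's
criterion \cite{Lu}, the orbit $Gv$ is closed as well. Since $G$ is connected
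and $V^G=0$, we have $\g v\neq0$, so $\dim V'<\dim V$. The cocharacter $\nu$
takes values in $H^\circ$. By \eqref{slice}, the rational pair $(H^\circ,V')$
is not positive, contrary to minimality.

Thus $\nu$ is isolated. Lemma~\ref{invariant} provides $c$.
\end{proof}

\section{Quantization.}\label{quant.sec}

In this section we prove Proposition~\ref{key}. Fix a cocharacter $\nu$, and
let ``weight'' mean weight with respect to $\nu$. Write
$V=V_-\oplus V_0\oplus V_+$ according to the sign of the weight. Put
$\lf=\g_0$, $\p=\g_{\geq0}$ and $\p^-=\g_{\leq0}$. Set
$$
a=\sum_{j>0}j\dim V_j,\qquad b=\sum_{j>0}j\dim\g_j .
$$
Since $V$ and $\g$ are self-dual, we have $2\Delta(\nu)=a-2b$.

\subsection{The Weyl algebra.}
Identify $V$ with $V^*$ by the symplectic form, so that $\C[V]=\Sym V$. Let
$\W$ be the Weyl algebra, generated by $V$ with relations $[v,v']=\{v,v'\}$.
It is filtered by degree, and $\gr\W=\C[V]$. Symmetrization is an
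$Sp(V)$-equivariant linear bijection $\C[V]\to\W$, written $c\mapsto\wh c$.

We choose signs so that $[\wh\mu_x,y]=x\cdot y$ for $x\in\g$ and $y\in\W$.
Then $x\mapsto\wh\mu_x$ is a Lie algebra map. If $c$ is $G$-invariant, then
$\wh c$ commutes with all $\wh\mu_x$.

For $x\in\lf$ put $\delta(x)=\tr(\ad x|_\p)$. Let $J\subset\W$ be the left
ideal generated by $V_+$ and by the elements $\wh\mu_x+\delta(x)$, $x\in\lf$.

\begin{lemma}\label{poly}
If $\nu$ is isolated and $c\in\C[V]^G$, then $P(\wh c\,)\in J$ for some monic
polynomial $P$.
\end{lemma}

\begin{proof}
The ideal $J$ is $L$-stable. For $x\in\lf$ the quadric $\mu_x$ has weight
zero, so modulo $V_+$ it equals $\mu_x|_{V_0}\in\Sym V_0$. Hence $\gr(\W/J)$
is a quotient of $\Sym V_-\otimes B$, where
$$
B=\C[V_0]\big/\big(\mu_x|_{V_0}:x\in\lf\big).
$$
An $L$-invariant vector has weight zero, and $L$ is reductive. Therefore
$\gr\big((\W/J)^L\big)$ is a quotient of $B^L$.

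If $x\in\g$ has non-zero weight, then $\mu_x$ vanishes on $V_0$. So the
underlying set of $\operatorname{Spec}B$ is $N\cap V_0$. Since $\nu$ is
isolated, the finitely generated algebra $B^L$ has only one maximal ideal, and
is finite-dimensional. Thus $(\W/J)^L$ is finite-dimensional, and the classes
of $1,\wh c,\wh c^{\,2},\dots$ in it are linearly dependent.
\end{proof}

\subsection{Integrals.}
Let $\q$ be a finite-dimensional restricted Lie algebra over $k$, with basis
$y_1,\dots,y_n$. Its restricted enveloping algebra $u(\q)$ carries the PBW
filtration, and $\gr u(\q)=k[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p)$. We recall
some standard facts, with proofs.

\begin{lemma}\label{integral}\mbox{}
\begin{enumerate}
\item[(i)] The space $\{z\in u(\q):z\q=0\}$ is one-dimensional. It is spanned
by an element $\Lambda_\q$ with symbol $y_1^{p-1}\cdots y_n^{p-1}$.
\item[(ii)] For $x\in\q$ we have $x\Lambda_\q=-\tr(\ad x|_\q)\,\Lambda_\q$.
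\item[(iii)] If $\q'\subset\q$ is a restricted subalgebra, then
$\Lambda_\q\in u(\q)\Lambda_{\q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space is non-zero, since every finite-dimensional Hopf algebra has a
non-zero right integral \cite{LS}. The symbol of a non-zero element of the
space is killed by $\q$. So it lies in the socle of $\gr u(\q)$, which is
spanned by $y_1^{p-1}\cdots y_n^{p-1}$. Both claims follow.

(ii) The element $x\Lambda_\q$ is killed by $\q$ on the right, so it is a
multiple of $\Lambda_\q$. It equals $[x,\Lambda_\q]$, and $\ad x$ acts on the
socle of $\gr u(\q)$ by the scalar $(p-1)\tr(\ad x|_\q)$.

(iii) The algebra $u(\q)$ is a free right $u(\q')$-module, say with basis
$\{e_i\}$. Write $\Lambda_\q=\sum e_iz_i$ with $z_i\in u(\q')$. From
$\Lambda_\q\q'=0$ we get $z_i\q'=0$, so each $z_i$ is a multiple of
$\Lambda_{\q'}$.
\end{proof}

After reduction modulo $p$, the subalgebras $\p$ and $\p^-$ of $\g$ are
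restricted and $\nu$-stable. By (i), the elements $\Lambda_\p$ and
$\Lambda_{\p^-}$ are weight vectors, of weights $(p-1)b$ and $-(p-1)b$
respectively.

\subsection{The restricted Weyl algebra.}
In the Weyl algebra $\W_k$ over $k$, the elements $v^p$, $v\in V$, are
central. Let $\overline\W$ be the quotient by the ideal which they generate.
Then
$$
\gr\overline\W=k[V]/\m^{[p]}.
$$
Choose a $\nu$-stable decomposition $V=E\oplus E'$ into Lagrangian subspaces,
with $V_+\subset E$ and $V_-\subset E'$. Put
$$
S=\Sym E\big/(v^p:v\in E).
$$
Let $E$ act on $S$ by multiplication and $E'$ by differentiation. As is well
known, this identifies $\overline\W$ with $\End(S)$. The module $S$ is graded
by weight, compatibly with the weight grading of $\overline\W$, and
\begin{equation}\label{width}
\text{all weights of $S$ lie in the interval $[\,0,\ (p-1)a\,]$.}
\end{equation}

\begin{lemma}\label{restricted}
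The map $x\mapsto\wh\mu_x$ extends to an algebra map $u(\g)\to\overline\W$.
\end{lemma}

\begin{proof}
The map $\g\to\mathfrak{sp}(V)$ is restricted, so we may assume that
$G=Sp(V)$. The elements $\wh\mu_x^{\,p}$ and $\wh\mu_{x^{[p]}}$ have the same
commutators with $V$. Their difference is therefore central in $\End(S)$, that
is, a scalar $\phi(x)$. The function $\phi$ is $Sp(V)$-invariant, and it is
$p$-linear by Jacobson's formula. Thus $\phi^{1/p}$ is an invariant linear
form on $\mathfrak{sp}(V)$. For odd $p$ this Lie algebra is perfect, so
$\phi=0$.
\end{proof}

This algebra map preserves weights. We use it to let $u(\g)$ act on $S$.

\subsection{The end of the proof.}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $P$ be the polynomial given by Lemma~\ref{poly}, and let $d$ be its
degree. Include in the data defined over $R$ the cocharacter $\nu$, the element
$\wh c$, the polynomial $P$, and an expression for $P(\wh c\,)$ in terms of the
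generators of $J$. Take a general reduction. We claim that
\begin{equation}\label{kills}
P(\wh c\,)\,\Lambda_\g=0\quad\text{on }S.
\end{equation}

It suffices to check this on a weight vector $s\in S$ with
$\Lambda_\g s\neq0$. Let $j$ be the weight of $s$. By
Lemma~\ref{integral}(iii), there are $y,y'\in u(\g)$ such that
$$
\Lambda_\g=y\,\Lambda_\p=y'\Lambda_{\p^-}.
$$
The second factorization shows that $\Lambda_{\p^-}s\neq0$. This vector has
weight $j-(p-1)b$, so $j\geq(p-1)b$ by \eqref{width}. Hence the vector
$s_+=\Lambda_\p s$ has weight
$$
j+(p-1)b\ \geq\ 2(p-1)b\ \geq\ (p-1)a,
$$
where the last inequality is the assumption $\Delta(\nu)\leq0$. By
\eqref{width} again, $V_+s_+=0$.

By Lemma~\ref{integral}(ii), we also have $(\wh\mu_x+\delta(x))s_+=0$ for all
$x\in\lf$. So all generators of $J$ kill $s_+$, and $P(\wh c\,)s_+=0$. Since
$\wh c$ commutes with $u(\g)$, we obtain
$$
P(\wh c\,)\Lambda_\g s=P(\wh c\,)\,y\,s_+=y\,P(\wh c\,)s_+=0 .
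$$
This proves \eqref{kills}.

The action of $\overline\W$ on $S$ is faithful, so $P(\wh c\,)\Lambda_\g=0$ in
$\overline\W$. This product lies in filtration degree $d\deg c+2(p-1)r$. By
Lemma~\ref{integral}(i), its class in that degree of
$\gr\overline\W=k[V]/\m^{[p]}$ is $c^df^{p-1}$. Therefore
$c^df^{p-1}\in\m^{[p]}$.
\end{proof}

\begin{remark}
If $\Delta(\nu)<0$, the same count of weights gives $s_+=0$, so that
$\Lambda_\g$ itself vanishes on $S$. This needs neither Lemma~\ref{poly} nor a
large prime. Thus in every odd characteristic, if $N$ is $F$-pure and has the
expected dimension, then $\Delta\geq0$.
\end{remark}

\section{The case of $V=U\oplus U^*$.}\label{cot.sec}

In this section we prove Theorem~\ref{mld}. We work over $\C$ and keep the
assumptions of that theorem.

\subsection{Jets.}
Put $O_n=\C[t]/(t^n)$. Let $N_n(Z)$ be the variety of those $O_n$-points of
$N$ whose reduction modulo $t$ lies in $Z$. Since $N$ is a normal complete
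intersection, inversion of adjunction \cite{EM} and the description of minimal
log discrepancies by jets \cite{EMY} give
\begin{equation}\label{jets}
e\ \leq\ n\dim N-\dim N_n(Z)\qquad\text{for all }n\geq1 .
\end{equation}
We count jets of $N$ by means of stabilizers, which is a standard device for
moment maps. All ranks and dimensions below are taken over $\C$.

\begin{lemma}\label{count}
Let $C\subset\g\otimes O_n$ be a constructible subset of dimension $\beta>0$.
Assume that every $x\in C$ acts on $U\otimes O_n$ with rank at most $\alpha$.
Then $e\leq\alpha-\beta$.
\end{lemma}

\begin{proof}
Consider the pairs $(u,x)$ with $u\in U\otimes O_n$,
$0\neq x\in\g\otimes O_n$ and $xu=0$. By assumption they form a set of
dimension at least $n\dim U-\alpha+\beta$. Let $U_j$ be the set of those $u$
whose annihilator in $\g\otimes O_n$ has dimension $j$. Then for some $j\geq1$
we have
$$
\dim U_j+j\ \geq\ n\dim U-\alpha+\beta .
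$$

Let $u\in U_j$ and $\xi\in U^*\otimes O_n$. The pair $(u,\xi)$ is a point of
$N$ exactly when $\xi$ annihilates the submodule $(\g\otimes O_n)u$. Such
$\xi$ form a vector space of dimension $n\dim U-n\dim G+j$. Moreover, if
$xu=0$ with $x\neq0$, then the lowest non-zero coefficient of $x$ kills
$u(0)$. So all these pairs lie in $N_n(Z)$. We conclude that
$\dim N_n(Z)\geq n\dim N-\alpha+\beta$, and apply \eqref{jets}.
\end{proof}

\subsection{Tangent cones.}
We will obtain the sets $C$ from tangent cones to Schubert varieties. Let
$\Gr=G((t))/G[[t]]$ be the affine Grassmannian and $\Gr^\nu$ the $G[[t]]$-orbit
of $\nu(t)$. The following facts can be found in \cite{Zh}.
\begin{itemize}
\item The orbit $\Gr^\nu$ is irreducible of dimension $b=\frac12\|\g\|_\nu$.
If $\nu$ lies in the coroot lattice, its closure contains the base point.
\item The kernel of evaluation at infinity, $G[t^{-1}]\to G$, maps
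isomorphically onto an open neighborhood of the base point of $\Gr$.
\item In a family of $G$-bundles on $\mathbb P^1$, triviality is an open
condition.
\end{itemize}
For $g\in G[[t]]\,\nu(t)\,G[[t]]$, the map $U[[t]]\to U((t))/U[[t]]$ induced by
$g$ has rank
\begin{equation}\label{rank}
\rho(\nu)=\sum_{j<0}|j|\dim U_j ,
\end{equation}
where $U_j$ now denotes the weight space of $\nu$. The same map is induced by
$g-1$. We have $\rho(\nu)+\rho(-\nu)=\|U\|_\nu=\frac12\|V\|_\nu$. If $\nu$ is
orthogonal to all characters of $G$, it acts trivially on $\det U$. In that
case $\rho(\nu)=\rho(-\nu)$, and
\begin{equation}\label{ss}
\Delta(\nu)=\rho(\nu)-b\ \in\ \Z .
\end{equation}
Fix a faithful $G$-module $M$ which contains $U$ as a direct summand.

\begin{proof}[Proof of Theorem~\ref{mld}]
(i) Intersect the closure of $\Gr^\nu$ with the open neighborhood above. We
obtain an irreducible variety $Y$ of dimension $b>0$ which contains $1$. For
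large $n$, its points have the form $g=1+t^{-n}x$, where $x\in\End(M)[t]$ has
degree less than $n$.

By \eqref{rank}, each such $x$ acts on $U\otimes O_n$ with rank at most
$\rho(\nu)$. This condition on $x$ is closed and invariant under scaling, so it
holds on the tangent cone $C$ to $Y$ at $1$. The cone $C$ has dimension $b$ and
lies in $\g\otimes O_n$. Lemma~\ref{count} and \eqref{ss} give
$e\leq\Delta(\nu)$.

(ii) For $z\in\C^*$, consider the maps $g:\mathbb P^1\setminus\{0,z\}\to G$
with $g(\infty)=1$ which have type $\nu$ at $0$ and type $-\nu$ at $z$. They
correspond to those modifications of the trivial bundle at $0$ and $z$, of the
given types, which are again trivial. So they form an open subset of
$\Gr^\nu\times\Gr^{-\nu}$. This subset contains $\nu\big(t/(t-z)\big)$, and
therefore has dimension $2b$.

For a large $m$ independent of $z$, we can write
$$
g=1+\frac{x(t)}{t^m(t-z)^m},\qquad x\in\End(M)[t],\quad\deg x<2m .
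$$
Let $Y$ be the closure of the set of all the resulting pairs $(z,x)$. It is
irreducible of dimension $2b+1$. Replacing $g(t)$ by $g(t/\lambda)$ and letting
$\lambda\to0$, we see that $(0,0)\in Y$. Let $C'$ be the tangent cone to $Y$ at
this point.

For fixed $t_0\neq0$, the map $Y\to G$, $(z,x)\mapsto g(t_0)$, is regular near
$(0,0)$ and satisfies
$$
\chi(g(t_0))=\big(t_0/(t_0-z)\big)^{\langle\chi,\nu\rangle}.
$$
Take differentials at $(0,0)$. For every $(z,x)\in C'$ we find that $x$ has
coefficients in $\g$, and that
$$
d\chi(x)=\langle\chi,\nu\rangle\,z\,t^{2m-1}.
$$
Thus $x$ determines $z$. The projection $C\subset\g\otimes O_{2m}$ of $C'$
therefore has dimension $2b+1$.

By \eqref{rank}, applied at $0$ and at $z$, for general $(z,x)\in Y$ the
element $x$ acts on $U[t]/\big(t^m(t-z)^m\big)$ with rank
$\rho(\nu)+\rho(-\nu)=\|U\|_\nu$. These spaces form a vector bundle over the
$z$-line, whose fiber at $z=0$ is $U\otimes O_{2m}$. So the rank is at most
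$\|U\|_\nu$ on all of $Y$.

Every point of $C$ is a limit of scalar multiples of elements $x_i$, where
$(z_i,x_i)\in Y$ tends to $(0,0)$. By semicontinuity, it acts on
$U\otimes O_{2m}$ with rank at most $\|U\|_\nu$. Lemma~\ref{count} now gives
$$
e\ \leq\ \|U\|_\nu-2b-1\ =\ 2\Delta(\nu)-1 .
$$

(iii) If the pair is rational, then $N$ is canonical, so $e\geq1$. Let
$\nu\neq0$. If $\nu$ pairs non-trivially with some character of $G$, then
$\Delta(\nu)\geq1$ by (ii). Otherwise $\Delta(\nu)$ is an integer by
\eqref{ss}, and it is positive by Theorem~\ref{main}.
\end{proof}

\end{document}
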